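\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\imp}{\supset}
\newcommand{\Seq}{\Rightarrow}
\newcommand{\diam}{\Diamond}
\newcommand{\hs}{\heartsuit}
\newcommand{\mf}{\mathsf}
\newcommand{\lan}{\mathcal L}
\newcommand{\LL}{\mathsf L}
\newcommand{\ML}{\mathsf{M.L}}
\newcommand{\CL}{\mathsf{C.L}}
\newcommand{\HL}{\mathsf{H.L}}
\newcommand{\MPL}{\mathsf{MPL}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\fus}{\mathsf{S4}\oplus\mathsf L}
\newcommand{\Gone}[1]{\mathsf{G1}\text{-}\mathsf{#1}}
\newcommand{\B}{\mathfrak B}
\newcommand{\uf}{\mathfrak u}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
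\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{Minimal counterparts of classical modal logics:\\ where translations and sequent calculi agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A counterpart over minimal logic of a classical modal logic $\LL$ can be defined (1) by the G\"odel--Johansson translation into the fusion $\fus$, or (2) by restricting a sequent calculus for $\LL$ to single-succedent sequents. Dalmonte proved that the two methods agree for fourteen monotone logics. We prove that they agree for every non-iterative logic, monotone or not, and for every cut-free calculus for it made of shallow rules. We also axiomatise the outcome of the first method for an arbitrary classical modal logic. The agreement does not extend to all logics with cut-free calculi: it fails for K4 and S4, and exactly six of the fifteen logics of the modal cube have a finitely axiomatisable minimal counterpart. As an application, we embed constructive modal logics into fusions and prove Dalmonte's conjecture that his minimal and constructive systems are all PSpace-complete.
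\end{abstract}

\section{Introduction}

Over intuitionistic or minimal logic the modalities $\Box$ and $\diam$ need not be dual, so a classical modal logic has many possible counterparts. Two uniform ways of selecting one have been used. The first goes through classical bimodal logics, in the tradition of G\"odel's embedding of intuitionistic logic into $\mf{S4}$ (see~\cite{WZ} for the general theory). For minimal propositional logic ($\MPL$), it assigns to a classical modal logic $\LL$ the logic $\ML$ given by
\[A\in\ML \quad\text{if and only if}\quad A^t\in\fus,\]
where $t$ is the extended G\"odel--Johansson translation~\cite{Dal25}. The second starts from a cut-free sequent calculus for $\LL$ and bounds the size of succedents. It underlies the calculi for Wijesekera's logic~\cite{Wij} and for Constructive K~\cite{BPR}.

Dalmonte~\cite{Dal25} showed that the two methods give the same logic for the fourteen systems obtained from the monotone logic $\mf M$ with the axioms $C$, $N$, $P$, $D$, $T$. The same systems are treated over an intuitionistic base in~\cite{Dal22}, and a corresponding family is studied with structured sequents in~\cite{DG}. These proofs proceed axiom by axiom. They leave open how far the agreement extends, whether it depends on the calculi chosen, and what $\ML$ is for logics such as $\mf{S4}$ or $\mf{S5}$.

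In this paper we answer these questions. We first axiomatise $\ML$ for \emph{every} classical modal logic $\LL$ (Theorem~\ref{th:all}). We then prove our main result: \emph{the two methods agree for every non-iterative logic}, that is, every logic whose axioms have no nested modalities. Each such logic has a cut-free calculus made of shallow rules, and the single-succedent restriction of \emph{any} such calculus derives exactly $\ML$, without cut (Theorem~\ref{th:main}). Neither monotonicity nor finite axiomatisability is assumed. Definition~\ref{def:restr} extends the restriction of~\cite{Dal25} to arbitrary shallow rules; it has a special clause for logics that prove $\Box\top\imp\Box\bot$.

One might hope that the methods agree whenever $\LL$ has a standard cut-free calculus. This is false for $\mf{K4}$ and $\mf{S4}$, and the failure cannot be repaired by adjusting finitely many axioms: $\ML$ is not finitely axiomatisable for any normal $\LL$ between $\mf{K4}$ and $\mf{Grz.3}$, or between $\mf{K5}$ and $\mf{S5}$ (Theorem~\ref{th:nfa}). Together with finite axiomatisations for $\mf{KB}$, $\mf{KDB}$ and $\mf{KTB}$, this settles the whole modal cube. The main result also yields an embedding of the constructive logics $\CL$ into $\fus$, and the \textsc{PSpace} bounds conjectured in~\cite[Section~6]{Dal25}.

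Several of our tools are adapted from classical modal logic. The pointwise construction of neighbourhood frames for non-iterative logics goes back to Lewis~\cite{Lewis} and was developed in~\cite{SP,FS}. The link between cut-free calculi and one-step completeness comes from~\cite{PS}. Shallow rules are studied in~\cite{LP11}, and general cut elimination criteria over a classical or intuitionistic base in~\cite{LP13}. We also use semivaluations in the style of Sch\"utte~\cite{Sch}, and types as in transfer proofs for fusions~\cite{KW}.

After the preliminaries, Section~\ref{sec:comp} deals with the translation and Section~\ref{sec:seq} with sequent calculi. Section~\ref{sec:con} treats constructive logics and complexity, and Section~\ref{sec:cube} the modal cube. Section~\ref{sec:disc} discusses what remains open.

\subsection{Syntactic preliminaries}

The language $\lan$ is given by
\[A ::= p\mid\bot\mid A\land A\mid A\lor A\mid A\imp A\mid\Box A\mid\diam A.\]
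We let $\hs$ range over $\{\Box,\diam\}$, and put $\top:=\bot\imp\bot$, $\neg A:=A\imp\bot$, $A\equiv B:=(A\imp B)\land(B\imp A)$ and $\bigwedge\emptyset:=\top$. The system $\MPL$ consists of the positive axiom schemata of intuitionistic logic, over $\lan$, and modus ponens.

A \emph{classical modal logic} is a consistent set $\LL\subseteq\lan$ that contains the tautologies and $\Box p\equiv\neg\diam\neg p$, and is closed under substitution, modus ponens and the replacement rules $A\equiv B\,/\,\hs A\equiv\hs B$. We write $G\vdash_\LL C$ if $C$ follows from $G\cup\LL$ by modus ponens and replacement. The logic is \emph{non-iterative} if it is the least classical modal logic containing some set of formulas of modal depth at most $1$. It is \emph{exceptional} if it contains $\Box\top\imp\Box\bot$. The fourteen logics of~\cite{Dal25} are non-iterative, since monotonicity amounts to $\Box(p\land q)\imp\Box p$, and none is exceptional.

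The fusion $\fus$ is the least logic containing $\mf{S4}$ for $\Box_1$ and $\LL$ for $\Box_2,\diam_2$ and closed under the rules of both. For a fresh variable $f$, the translation $t$ commutes with $\land,\lor$ and satisfies
\[\bot^t=\Box_1f,\quad p^t=\Box_1p,\quad (A\imp B)^t=\Box_1(A^t\imp B^t),\quad(\hs A)^t=\Box_1\hs_2A^t.\]
The \emph{minimal counterpart} of $\LL$ is $\ML=\{A\mid A^t\in\fus\}$.

Let $\Lambda$ be a logic extending $\MPL$. A \emph{$\Lambda$-theory} is a superset of $\Lambda$ closed under modus ponens. It is \emph{prime} if it contains a disjunct of each of its disjunctions. We count $\lan$ itself as prime. We use the Lindenbaum lemma in the following form: a theory disjoint from a non-empty set that is upward directed under provable implication extends to a prime theory disjoint from that set.

\subsection{Semantic preliminaries}

An \emph{$\LL$-algebra} is a Boolean algebra with an operation $\Box$, and $\diam=\neg\Box\neg$, that validates $\LL$. We write $v(A)$ for the classical value of $A$ under a valuation $v$. By the Lindenbaum--Tarski construction, $G\vdash_\LL C$ holds if and only if every valuation in an $\LL$-algebra that gives value $1$ to all of $G$ gives value $1$ to $C$. A Kripke frame for $\LL$ yields an $\LL$-algebra on its power set. A neighbourhood function $N:W\to\wp(\wp(W))$ yields the operation $\Box X=\{w\mid X\in N(w)\}$ on $\wp(W)$.

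An \emph{$\LL$-model} $\langle\B,I,V\rangle$ consists of an $\LL$-algebra $\B$, an interior operator $I$ on $\B$, and a map $V$ sending the variables and $\bot$ to open elements, that is, fixed points of $I$. The value $|A|$ extends $V$, interprets $\land,\lor$ by meet and join, and satisfies
\[|A\imp B|=I(\neg|A|\lor|B|),\qquad|\hs A|=I\hs|A|.\]
All values are open. We call $A$ \emph{true} if $|A|=1$; thus $A\imp B$ is true if and only if $|A|\le|B|$. A rule is \emph{sound} for $\ML$ if it preserves truth in each $\LL$-model.

\begin{proposition}\label{prop:sem}
$A\in\ML$ if and only if $A$ is true in all $\LL$-models.
\end{proposition}
\begin{proof}
The algebras of $\fus$ are the pairs $\langle\B,I\rangle$. For a valuation $v$ in such an algebra, $v(A^t)=|A|$ in the model with $V(p)=Iv(p)$ and $V(\bot)=Iv(f)$. Every model arises in this way.
\end{proof}

\section{Minimal modal logics via bimodal companions}\label{sec:comp}

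In this section $\LL$ is an arbitrary classical modal logic. For an open element $a$, the inequalities $a\le I\hs b$ and $a\le\hs b$ are equivalent. We show that this equivalence accounts for all of $\ML$.

\begin{definition}[Flat rules]
Let $\alpha,\beta$ range over formulas built from variables and $\top$ with $\land,\lor$. A formula is \emph{flat} if it has the form $\alpha\imp\beta$ or $\alpha\imp\hs\beta$. A \emph{flat rule of $\LL$} is a rule $G/C$ such that $G\cup\{C\}$ is a finite set of flat formulas and $G\vdash_\LL C$. The system $\HL$ extends $\MPL$ with all substitution instances of the flat rules of $\LL$. \emph{Left formulas} are given by
\[P::=\alpha\mid P\land P\mid P\lor P\mid\alpha\imp P\mid\hs P.\]
\end{definition}

\begin{lemma}\label{lem:sound}
(i) All instances of flat rules of $\LL$ are sound for $\ML$.
(ii) If $\LL$ is normal, then $\ML$ contains every theorem of $\LL$ of the form $P\imp\beta$ or $P\imp\hs\beta$, where $P$ is a left formula.
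\end{lemma}
\begin{proof}
(i) Given a model and a substitution $\sigma$, let $v(p)=|\sigma p|$. Then $v(\alpha)=|\sigma\alpha|$ is open. By the equivalence above, a flat formula $C$ satisfies $|\sigma C|=1$ if and only if $v(C)=1$.

(ii) Let $v(p)=V(p)$. Since $\hs$ is monotone and $Ia\le a$, induction gives $|P|\le v(P)$. Hence $|P|\le|\beta|$ or $|P|\le\hs|\beta|$, respectively. In the second case $|P|\le|\hs\beta|$, because $|P|$ is open.
\end{proof}

For completeness, we build models out of algebras for $\LL$ alone. Throughout, $\Sigma$ denotes a finite set of formulas closed under subformulas. A \emph{type} is a set $T\subseteq\Sigma$ such that, for formulas in $\Sigma$: $A\land B\in T$ iff $A,B\in T$; $A\lor B\in T$ iff $A\in T$ or $B\in T$; and $A\imp B,A\in T$ implies $B\in T$.

\begin{definition}[Labelling]\label{def:lab}
A \emph{labelling} of a set $\T$ of types is an $\LL$-algebra with pairwise disjoint elements $e_T$ $(T\in\T)$, possibly zero, whose join is $1$, such that
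\[[\hs A]\le\hs[A]\ \text{ for all }\hs A\in\Sigma,\qquad\text{where }[A]=\textstyle\bigvee\{e_T\mid A\in T\}.\]
The set $\T$ is \emph{adequate} for $\LL$ if for all $T\in\T$:
\begin{itemize}
\item[(a)] if $T\ne\Sigma$, then $e_T\neq0$ in some labelling;
\item[(b)] if $A\imp B\in\Sigma\setminus T$, then $A\in U$ and $B\notin U$ for some $U\supseteq T$ in $\T$;
\item[(c)] if $\hs A\in\Sigma\setminus T$, then $e_U\not\le\hs[A]$ in some labelling, for some $U\supseteq T$ in $\T$.
\end{itemize}
\end{definition}

On a Kripke frame for $\LL$, a labelling assigns a type to each point. If the type contains $\Box A$, then $A$ must be in the type of every successor, and if it contains $\diam A$, then $A$ must be in the type of some successor.

\begin{lemma}\label{lem:lab}
If $\T$ is adequate, then some labelling of $\T$ carries an $\LL$-model with $|A|=[A]$ for all $A\in\Sigma$. In this model, $A\in\Sigma$ is true if and only if it belongs to all $T\in\T$.
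\end{lemma}
\begin{proof}
The product of the labellings witnessing (a) and (c) is a single labelling that witnesses all instances of these conditions. On it define
\[\mathcal U(b)=\{T\in\T\mid e_U\le b\text{ for all }U\supseteq T\text{ in }\T\},\qquad Ib=\textstyle\bigvee_{T\in\mathcal U(b)}e_T.\]
Then $Ib\le b$, $I1=1$, and $I$ preserves binary meets. Moreover, $I$ fixes the join of the $e_T$ over any upward closed set of types. Hence $I$ is an interior operator and each $[A]$ is open. Let $V(A)=[A]$ for atomic $A\in\Sigma$, including $\bot$.

We prove $|A|=[A]$ by induction. The cases of $\land,\lor$ follow from the definition of type. The same definition, with (a) and (b), gives
$\mathcal U(\neg[A]\lor[B])=\{T\mid A\imp B\in T\}$.
The labelling condition and (c) give $\mathcal U(\hs[A])=\{T\mid\hs A\in T\}$. The last claim follows from (a).
\end{proof}

\begin{lemma}\label{lem:prime}
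Let $\Lambda$ extend $\HL$ and be closed under its rules. Then $\T=\{\Phi\cap\Sigma\mid\Phi\text{ a prime $\Lambda$-theory}\}$ is adequate for $\LL$.
\end{lemma}
\begin{proof}
Condition (b) follows from the deduction theorem and the Lindenbaum lemma. Take a variable $x_A$ for each $A\in\Sigma$. For $U\subsetneq\Sigma$, let $C_U$ be the flat formula $\bigwedge_{A\in U}x_A\imp\bigvee_{A\in\Sigma\setminus U}x_A$. Since $\Sigma\in\T$, we can put
\[G=\{C_U\mid U\subseteq\Sigma,\ U\notin\T\}\cup\{x_{\hs A}\imp\hs x_A\mid\hs A\in\Sigma\}.\]
Let $\sigma x_A=A$. By the Lindenbaum lemma, $\sigma C_U\in\Lambda$ if and only if $U\notin\T$. Hence $\sigma G\subseteq\Lambda$. Every valuation $v$ giving value $1$ to $G$ defines a labelling of $\T$ with $e_T=\neg v(C_T)$ for $T\ne\Sigma$ and $e_\Sigma=\bigwedge_{A\in\Sigma}v(x_A)$. In this labelling $[A]=v(x_A)$.

If (a) fails for $T$, then $G\vdash_\LL C_T$. This flat rule gives $\sigma C_T\in\Lambda$, contrary to $T\in\T$. If (c) fails for $T$ and $\hs A$, then $G\vdash_\LL\bigwedge_{B\in T}x_B\imp\hs x_A$, because the antecedent has value $\bigvee_{U\supseteq T}e_U$. This flat rule gives $\bigwedge T\imp\hs A\in\Lambda$, contrary to $\hs A\notin T$.
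\end{proof}

\begin{theorem}\label{th:all}
For every classical modal logic $\LL$, a formula belongs to $\ML$ if and only if it is derivable in $\HL$. If $\LL$ is normal, then $\ML$ is also axiomatised over $\MPL$ by necessitation and the schemata of Lemma~\ref{lem:sound}(ii).
\end{theorem}
\begin{proof}
Soundness follows from Proposition~\ref{prop:sem} and Lemma~\ref{lem:sound}. If $A$ is not derivable in $\HL$, then some prime theory omits it. Lemmas~\ref{lem:prime} and~\ref{lem:lab}, applied to the subformulas of $A$, give a model in which $A$ is not true.

Let $\LL$ be normal. Necessitation is sound because $I\Box1=1$. For a flat rule $G/\alpha\imp D$, the modal deduction theorem gives an $n$ with $(\alpha\land\bigwedge_{k\le n}\Box^k\bigwedge G)\imp D\in\LL$. The antecedent is a left formula, so this is one of the schemata, and with necessitation it derives the rule.
\end{proof}

\section{Minimal modal logics via sequent calculi}\label{sec:seq}

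In this section $\LL$ is non-iterative. A \emph{sequent} $\G\Seq\D$ is a pair of finite \emph{sets} of formulas, so contraction is implicit. Its formula interpretation is $\iota(\G\Seq\D)=\bigwedge\G\imp\bigvee\D$, with $\bigvee\emptyset=\bot$. The calculus $\Gone{MPL}$ has the initial sequents $A\Seq A$, left weakening, and the rules
\begin{gather*}
\frac{\G,A_i\Seq C}{\G,A_1\land A_2\Seq C}\qquad
\frac{\G,A\Seq C\quad\G,B\Seq C}{\G,A\lor B\Seq C}\qquad
\frac{\G\Seq A\quad\G,B\Seq C}{\G,A\imp B\Seq C}\\[4pt]
\frac{\G\Seq A\quad\G\Seq B}{\G\Seq A\land B}\qquad
\frac{\G\Seq A_i}{\G\Seq A_1\lor A_2}\qquad
\frac{\G,A\Seq B}{\G\Seq A\imp B}.
\end{gather*}
The classical calculus $\Gone{CPL}$ is its usual multi-succedent version, with right weakening and the initial sequent $\bot\Seq$ (see~\cite{TS}). None of our calculi contains cut.

\subsection{Shallow calculi and their restriction}

\begin{definition}[Shallow calculus]
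A \emph{shallow rule} consists of a sequent $\G_0\Seq\D_0$ of formulas $\hs p$, in which no variable occurs twice, and two sets $\J,\K$ of sequents $\Pi\Seq\Theta$ made of these variables. For a substitution $\sigma$ and contexts $\G,\D$, its instance is
\[\frac{\{\sigma\Pi\Seq\sigma\Theta\}_{(\Pi\Seq\Theta)\in\J}\qquad\{\G,\sigma\Pi\Seq\sigma\Theta,\D\}_{(\Pi\Seq\Theta)\in\K}}{\G,\sigma\G_0\Seq\sigma\D_0,\D}.\]
We call the premisses from $\J$ \emph{jumps} and those from $\K$ \emph{local}. The rule is \emph{correct} for $\LL$ if $\iota\J\vdash_\LL\bigwedge\iota\K\imp\iota(\G_0\Seq\D_0)$. A \emph{shallow calculus for $\LL$} is an extension of $\Gone{CPL}$ with correct shallow rules that derives every sequent whose interpretation is in $\LL$.
\end{definition}

For example, the usual rule for $\mf K$ is a family of shallow rules with one jump each, and the rules for the axiom $T$ have one local premiss.

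\begin{definition}[Single-succedent restriction]\label{def:restr}
Let $\SC$ be a shallow calculus for $\LL$. The calculus $\SC^m$ extends $\Gone{MPL}$ with the following inferences. Take an instance of a shallow rule of $\SC$ with $\sigma\D_0\subseteq\D=\{C\}$. In each local premiss, keep any one formula of the succedent. In each jump, replace a non-empty succedent by its disjunction.

If some jump has an empty succedent, the instance is discarded, unless $\LL$ is exceptional. In that case the empty succedent is replaced by $\mf F:=\Box\top\land\diam\top$.
\end{definition}

The reason for the last clause is that, for exceptional $\LL$, we have $|\mf F|\le\Box1\land\neg\Box0=0$ in all models. Thus $\mf F$ expresses the empty succedent.

The fourteen classical calculi of~\cite[Section~5.2]{Dal25} are shallow, once weakening is absorbed into their modal rules. For them no proper disjunction arises, and $\SC^m$ is the calculus $\Gone{M.L}$ defined there, up to weakening and inferences that repeat a premiss. For instance, ${\Seq}\,A,B\,/\,{\Seq}\,\diam A,\diam B$ survives only for $A=B$, where it gives ${\Seq}\,A\,/\,{\Seq}\,\diam A$. Outside that family, a rule such as $\G,A\Seq\D\,/\,\G,\Box A\Seq\Box B,\D$ restricts to $\G,A\Seq\Box B\,/\,\G,\Box A\Seq\Box B$.

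\subsection{Equivalence of the two methods}

Let $W$ be finite and $w\in W$. Whether $w\in\hs X$ depends only on the family $N(w)$. Call this family \emph{admissible at $w$} if all theorems of $\LL$ of depth at most $1$ hold at $w$ under all valuations. If each $N(w)$ is admissible, then $\wp(W)$ is an $\LL$-algebra, because $\LL$ is non-iterative.

\begin{lemma}\label{lem:id}
If $\LL$ is not exceptional, then erasing the modalities from a theorem of $\LL$ of depth at most $1$ gives a tautology. Hence $\{X\mid w\in X\}$ is admissible at $w$.
\end{lemma}
\begin{proof}
Some $\LL$-algebra has an ultrafilter $\uf$ with $\Box1\in\uf$ and $\Box0\notin\uf$. For $a\in\{0,1\}$ we then have $\hs a\in\uf$ iff $a\in\uf$. Now evaluate the theorem under valuations into $\{0,1\}$.
\end{proof}

A \emph{demand} consists of two sets $\PP,\QQ$ of pairs $(\hs,X)$ with $X\subseteq W$. The family $N(w)$ \emph{meets} it if $w\in\hs X$ for all pairs in $\PP$ and for no pair in $\QQ$. A shallow rule \emph{blocks} the demand at $w$ if there is a valuation $\tau$ in $\wp(W)$ such that:
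\begin{itemize}
\item $(\hs,\tau p)\in\PP$ for all $\hs p\in\G_0$, and $(\hs,\tau p)\in\QQ$ for all $\hs p\in\D_0$;
\item under $\tau$, the sequents in $\J$ hold throughout $W$ and those in $\K$ hold at $w$.
\end{itemize}

\begin{lemma}[One-step lemma]\label{lem:step}
Let $\SC$ be a shallow calculus for $\LL$, or the extension of $\Gone{CPL}$ with all correct shallow rules. If no rule of $\SC$ blocks a demand at $w$, then some family admissible at $w$ meets it.
\end{lemma}
\begin{proof}
See the appendix.
\end{proof}

We first check that the main theorem applies to every non-iterative logic (compare~\cite{LP11,PS}).

\begin{proposition}\label{prop:exists}
The extension of $\Gone{CPL}$ with all correct shallow rules is a shallow calculus for $\LL$.
\end{proposition}
\begin{proof}
Let $\Sigma$ consist of the subformulas of an underivable sequent, and let $W$ be the set of maximal underivable sequents $w=(\G_w\Seq\D_w)$ over $\Sigma$. Say that $X\subseteq W$ \emph{fits} $A$ if
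\[\{w\mid A\in\G_w\}\subseteq X\subseteq\{w\mid A\notin\D_w\}.\]
At $w$, put $(\hs,X)$ in $\PP$ if $X$ fits some $A$ with $\hs A\in\G_w$, and in $\QQ$ if $X$ fits some $A$ with $\hs A\in\D_w$.

Suppose that a rule blocks this demand through $\tau$. For each variable $p$, let $\sigma p$ be such a formula $A$ for $\tau p$. The instance with contexts $\G_w,\D_w$ has conclusion $w$. An underivable jump would extend to a point of $W$ at which it fails under $\tau$. Each local premiss holds at $w$ under $\tau$, so it properly extends $w$ and is derivable. Hence $w$ is derivable, a contradiction.

Lemma~\ref{lem:step} now makes $\wp(W)$ an $\LL$-algebra meeting all the demands. Let $v(p)=\{w\mid p\in\G_w\}$. By induction $v(A)$ fits $A$ for all $A\in\Sigma$: the propositional cases follow from maximality, and the modal cases from the demands. The given sequent therefore fails at any $w$ extending it.
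\end{proof}

\begin{theorem}[Main theorem]\label{th:main}
Let $\LL$ be any non-iterative classical modal logic, and $\SC$ any shallow calculus for $\LL$. Then $\G\Seq C$ is derivable in $\SC^m$ if and only if $\bigwedge\G\imp C\in\ML$. In particular, cut is admissible in $\SC^m$.
\end{theorem}
\begin{proof}
($\Rightarrow$) We show that all inferences preserve truth in each $\LL$-model. For the propositional ones this holds because the open elements form a Heyting algebra. Consider an inference as in Definition~\ref{def:restr} with true premisses. Let $v(p)=|\sigma p|$, let $g$ be the value of the antecedent of the conclusion, and let $d=g\land\neg|C|$.

The valuation $v$ gives value $1$ to $\iota\J$; here we use $|\mf F|=0$ if $\LL$ is exceptional. For $(\Pi\Seq\Theta)\in\K$, the formula kept is in $\sigma\Theta$ or is $C$. In both cases $d\land v(\bigwedge\Pi)\le v(\bigvee\Theta)$. Also $d\le|\hs\sigma p|\le\hs v(p)$ for $\hs p\in\G_0$. By correctness, $d\le v(\bigvee\D_0)$. If $\D_0$ is empty, then $d=0$, so $g\le|C|$. Otherwise $C=\hs B$ and $v(\bigvee\D_0)=\hs|B|\ge|C|$. Hence $g\le\hs|B|$, and $g\le|C|$ because $g$ is open.

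\smallskip\noindent
($\Leftarrow$) Write $\vdash$ for derivability in $\SC^m$, and let $\Sigma$ consist of the subformulas of an underivable sequent. The \emph{goals} are the disjunctions of non-empty subsets of $\Sigma$, together with $\mf F$ if $\LL$ is exceptional. Let $W$ consist of the pairs $w=(T_w,C_w)$, where $C_w$ is a goal and $T_w$ is a maximal subset of $\Sigma$ with $T_w\nvdash C_w$. Thus:
\begin{itemize}
\item[(E)] if $T\subseteq\Sigma$, $C$ is a goal and $T\nvdash C$, then $(T',C)\in W$ for some $T'\supseteq T$.
\end{itemize}
If $\LL$ is not exceptional, add a point $\infty$ with $T_\infty=\Sigma$. Put $w\le u$ if $T_w\subseteq T_u$, and let $IX$ be the largest upward closed subset of $X$. For $A\in\Sigma$, define the upward closed sets
\[l(A)=\{w\mid A\in T_w\}\ \subseteq\ r(A)=\{w\mid T_w\vdash A\}.\]
Say that $X$ \emph{fits} $A$ if $l(A)\subseteq X\subseteq r(A)$. At $w\ne\infty$, put $(\hs,X)$ in $\PP$ if $X$ fits some $A$ with $\hs A\in T_w$, and in $\QQ$ if $C_w=\hs A$ and $X$ fits $A$. Including all fitting sets is what allows us to do without monotonicity.

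\emph{The demands can be met.} Suppose that a rule blocks the demand at $w$ through $\tau$. Choose $\sigma$ so that $\tau p$ fits $\sigma p$ for each variable $p$ of the rule, $\sigma\G_0\subseteq T_w$, and $\sigma\D_0\subseteq\{C_w\}$. The instance with contexts $T_w$ and $\{C_w\}$ has conclusion $T_w\Seq C_w$. We restrict it so that all premisses are derivable.
\begin{itemize}
\item Let $(\Pi\Seq\Theta)\in\J$. If $\LL$ is not exceptional, then $\Theta\ne\emptyset$, since the sequent holds at $\infty$ and every $\tau p$ contains $\infty$. So in all cases the restricted jump is $\sigma\Pi\Seq D$ for a goal $D$. If it were underivable, (E) would give a point $(T,D)$ in $l(\sigma p)\subseteq\tau p$ for all $p\in\Pi$. By the right rule for $\lor$, this point lies outside $r(\sigma q)\supseteq\tau q$ for all $q\in\Theta$. But $\Pi\Seq\Theta$ holds throughout $W$.
\item Let $(\Pi\Seq\Theta)\in\K$. It holds at $w$, so there are two possibilities. If $w\notin\tau p$ for some $p\in\Pi$, then $\sigma p\notin T_w$, so $T_w,\sigma\Pi\vdash C_w$ by maximality, and we keep $C_w$. If $w\in\tau q$ for some $q\in\Theta$, then $T_w\vdash\sigma q$, and we keep $\sigma q$.
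\end{itemize}
Hence $T_w\vdash C_w$, a contradiction. By Lemma~\ref{lem:step}, choose an admissible $N(w)$ meeting the demand. If $\infty$ is present, put $N(\infty)=\{X\mid\infty\in X\}$, which is admissible by Lemma~\ref{lem:id}. With $V(A)=l(A)$ for atomic $A\in\Sigma$, including $\bot$, we obtain an $\LL$-model.

\emph{The value $|A|$ fits $A$ for all $A\in\Sigma$.} We argue by induction. The atomic case holds by definition.
\begin{itemize}
\item[($\land,\lor$)] By maximality and the left rules, if $A\land B\in T_w$, then $A,B\in T_w$, and if $A\lor B\in T_w$, then $A\in T_w$ or $B\in T_w$. This is trivial for $\infty$. The upper bounds follow from the right rules.
\item[($\imp$)] Let $A\imp B\in T_w$, $u\ge w$ and $u\in|A|$. Then $T_u\vdash A$. If $B\notin T_u$, then $u\ne\infty$ and $T_u,B\vdash C_u$, so the left rule gives $T_u\vdash C_u$, which is impossible. Hence $u\in l(B)\subseteq|B|$, and $w\in|A\imp B|$. Conversely, if $T_w\nvdash A\imp B$, then $T_w,A\nvdash B$. By (E), some $u\ge w$ lies in $l(A)\setminus r(B)\subseteq|A|\setminus|B|$.
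\item[($\hs$)] As $|A|$ fits $A$, the demands and the choice of $N(\infty)$ give $l(\hs A)\subseteq\hs|A|$. Since $l(\hs A)$ is open, $l(\hs A)\subseteq|\hs A|$. Conversely, if $T_w\nvdash\hs A$, then (E) gives $u\ge w$ with $C_u=\hs A$. The demand at $u$ gives $u\notin\hs|A|$, so $w\notin|\hs A|$.
\end{itemize}
Finally, apply (E) to the underivable sequent. The resulting point lies in the value of its antecedent and not in that of its succedent.
\end{proof}

\section{Relating minimal and constructive modal logics}\label{sec:con}

In this section $\LL$ is non-iterative and not exceptional, and $\SC$ is a shallow calculus for it. Let $\CL$ be $\HL$ extended with the schema $\bot\imp A$, and let $\SC^c$ be $\SC^m$ extended with the initial sequents $\bot\Seq C$.

\subsection{Bimodal companions}

We modify $t$ in the manner of Friedman's translation~\cite{Fri}; see~\cite{FM} for an earlier embedding of a constructive modal logic with fallible worlds. The translation $c$ commutes with $\land,\lor$, and
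\begin{align*}
\bot^c&=\Box_1f,&(A\imp B)^c&=\Box_1(A^c\imp B^c),\\
p^c&=\Box_1f\lor\Box_1p,&(\hs A)^c&=\Box_1(\Box_1f\lor\hs_2A^c).
\end{align*}

\begin{theorem}\label{th:con}
The following are equivalent: (1) $A\in\CL$; (2) $A^c\in\fus$; (3) ${\Seq}\,A$ is derivable in $\SC^c$.
\end{theorem}
\begin{proof}
Let $\Sigma$ consist of $\bot$ and the subformulas of $A$.

(1)$\Rightarrow$(2). Take a valuation $v$ in an algebra $\langle\B,I\rangle$ for $\fus$, and let $e=Iv(f)$. Replace $\Box$ by $\Box'a=(e\land a)\lor(\neg e\land\Box a)$. Modulo an ultrafilter containing $e$, we have $\Box'a=a$; modulo any other, $\Box'a=\Box a$. By Lemma~\ref{lem:id}, the theorems of $\LL$ of depth at most $1$ remain valid, so we have an $\LL$-algebra. For $a\ge e$ it satisfies $\hs'a=e\lor\hs a$. Put $V(\bot)=e$ and $V(p)=e\lor Iv(p)$. By induction, $|B|=v(B^c)\ge e$ for all $B$. So this model makes every $\bot\imp B$ true, and by Lemma~\ref{lem:sound} it makes all of $\CL$ true.

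(2)$\Rightarrow$(3). If ${\Seq}\,A$ is underivable, repeat the construction of Theorem~\ref{th:main} with $\SC^c$. Now $l(\bot)=\{\infty\}$. Put $v(f)=\{\infty\}$ and $v(p)=l(p)$. For $B\in\Sigma$, the point $\infty$ lies in $|B|$ and in $\hs|B|$. Hence $v(B^c)=|B|$ by induction, and $v(A^c)\ne1$.

(3)$\Rightarrow$(1). If $A\notin\CL$, apply Lemmas~\ref{lem:prime} and~\ref{lem:lab} with $\Lambda=\CL$. In the resulting model $A$ is not true. The only type in $\T$ containing $\bot$ is $\Sigma$, so $|\bot|\le|B|$ for all $B\in\Sigma$. In a derivation of ${\Seq}\,A$, each succedent is a non-empty disjunction of members of $\Sigma$. All its initial sequents would therefore be true in this model, and its inferences preserve truth. So there is no such derivation.
\end{proof}

For the fourteen logics, $\SC^c$ derives the same single-succedent sequents as the calculus $\Gone{C.L}$ of~\cite[Section~5.3]{Dal25}, since an empty succedent in a derivation of the latter can be filled with any formula. Hence $\CL$ is the constructive logic defined there.

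\subsection{Complexity}

Call $\SC$ \emph{tractable} if, given $\G\Seq C$, one can enumerate in polynomial space the modal inferences of $\SC^m$ with this conclusion and left context $\G$, and the premisses of each. The fourteen calculi are tractable: for each subset of $\G$ chosen as principal formulas there are boundedly many inferences, each with one premiss.

\begin{theorem}
If $\SC$ is tractable, then $\ML$ and $\CL$ are \textsc{PSpace}-complete. In particular, this holds for all 28 minimal and constructive logics of~\cite{Dal25}.
\end{theorem}
\begin{proof}
Absorb weakening into the initial sequents, and let every premiss other than a jump retain the antecedent of the conclusion. Weakening is admissible in the resulting calculus, by induction on derivations, so derivability is unchanged.

Let $A$ have length $n$, and consider a derivation of ${\Seq}\,A$ in which no branch repeats a sequent. Going upwards, a jump lowers the modal depth of the sequent and no other step raises it. So a branch has at most $n$ jumps. On a segment without jumps, the antecedent grows within the subformulas of $A$. The succedent is a subformula of $A$ or a subdisjunction of the first succedent of the segment, which leaves $O(n)$ possibilities. Hence branches have length $O(n^3)$, and depth-first search with this bound uses polynomial space.

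By Lemma~\ref{lem:id}, every intuitionistic Kripke model becomes an $\LL$-model when $\Box$ is the identity and $V(\bot)=\emptyset$. All of $\CL$ is true in it. So $\ML$ and $\CL$ have the same implicational theorems as intuitionistic logic, and that set is \textsc{PSpace}-hard~\cite{Sta}.
\end{proof}

\section{Minimal counterparts of the modal cube}\label{sec:cube}

The standard cut-free calculi for $\mf{K4}$ and $\mf{S4}$ derive $\Box p\Seq\Box\Box p$ using only single-succedent sequents. The two methods therefore disagree for these logics, by the next observation.

\begin{proposition}\label{prop:four}
If $\LL\subseteq\mf{S5}$, then $\Box p\imp\Box\Box p\notin\ML$.
\end{proposition}
\begin{proof}
Take the equivalence relation with classes $\{1,2\}$ and $\{3,4\}$, and the partial order whose only strict pair is $2<3$. For $V(p)=\{1,2,3\}$ we get $|\Box p|=\{1\}$ and $|\Box\Box p|=\emptyset$.
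\end{proof}

We call $\ML$ \emph{finitely axiomatisable} if it is generated by finitely many axiom schemata and sound rule schemata. For normal $\LL$, the sound rules include modus ponens, necessitation and monotonicity.

\subsection{Transitive and Euclidean logics}

We construct finite structures that refute $\ML$, but only through formulas with many boxed subformulas.

\begin{definition}[Test structure]
A \emph{test structure} is a finite poset $X$ with a set $R(a)\subseteq X$ and a family $\Sc(a)\subseteq\wp(X)$ for each $a\in X$. Variables and $\bot$ are interpreted by upward closed sets, and $\land,\lor,\imp$ as in intuitionistic Kripke models. Writing $\|A\|$ for the truth set of $A$, we put
\begin{center}
\begin{tabular}{lll}
$a\Vdash\Box A$&iff&$R(b)\subseteq\|A\|$ for all $b\ge a$;\\
$a\Vdash\diam A$&iff&$S\cap\|A\|\ne\emptyset$ for all $b\ge a$ and $S\in\Sc(b)$.
\end{tabular}
\end{center}
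Let $T_a=\{A\in\Sigma\mid a\Vdash A\}$. The structure is \emph{$m$-close} to $\LL$ if $\{T_a\mid a\in X\}\cup\{\Sigma\}$ is adequate for $\LL$, for every valuation and every $\Sigma$ containing at most $m$ formulas of the form $\Box B$.
\end{definition}

Condition (b) of Definition~\ref{def:lab} always holds for this set, so only (a) and (c) need checking.

\begin{lemma}\label{lem:test}
Suppose that for each $m$ some test structure is $m$-close to $\LL$ and refutes a member of $\ML$. Then $\ML$ is not finitely axiomatisable.
\end{lemma}
\begin{proof}
Regard axioms as rules without premisses. Given finitely many sound rules, let $\Sigma$ consist of their subformulas, and take such a structure for $m=|\Sigma|$. For each valuation, Lemma~\ref{lem:lab} gives an $\LL$-model in which a member of $\Sigma$ is true if and only if it holds throughout $X$. So each rule preserves truth throughout $X$. Its substitution instances do too, because truth sets are upward closed and can serve as values of variables. Hence every derivable formula holds in $X$ under all valuations, whereas some member of $\ML$ does not.
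\end{proof}

Recall that $\mf{Grz.3}$ is the logic of finite reflexive linear orders.

\begin{theorem}\label{th:nfa}
Let $\LL$ be normal. If $\mf{K4}\subseteq\LL\subseteq\mf{Grz.3}$ or $\mf{K5}\subseteq\LL\subseteq\mf{S5}$, then $\ML$ is not finitely axiomatisable.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:test}. Fix $m$ and let $n=m+2$.

\smallskip\noindent
\textbf{Case $\mf{K4}\subseteq\LL\subseteq\mf{Grz.3}$.} For $1\le j\le n$, define
\begin{gather*}
P_{n+1}=(q_1\land\dots\land q_n)\imp p,\qquad P_j=q_0\imp(\Box q_j\land\diam P_{j+1}),\\
A_n=(\Box q_0\land\diam P_1)\imp\diam p.
\end{gather*}
Suppose that the antecedent of $A_n$ holds at $w_0$ in a transitive Kripke model. Since $q_0$ holds at all successors of $w_0$, we find step by step a path $w_0,w_1,\dots,w_{n+1}$ with $P_j$ true at $w_j$, and $\Box q_j$ true at $w_j$ for $j\le n$. Then $q_1,\dots,q_n$ hold at $w_{n+1}$, and so does $p$. Thus $A_n\in\mf{K4}$, and $A_n\in\ML$ by Lemma~\ref{lem:sound}(ii).

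Let $X$ have the points $y_0$ and $y_j,z_j,t_j$ for $1\le j\le n$. The only strict inequalities are $z_j<y_j$. With $Y=\{y_0,\dots,y_n,t_1,\dots,t_n\}$, define:
\[\begin{array}{l|l|l}
a&R(a)&\Sc(a)\\\hline
y_0&Y&\{Y\}\\
y_j\ (1\le j<n)&X\setminus\{t_j\}&\{\{y_j,z_{j+1}\}\}\\
y_n&X\setminus\{t_n\}&\{\{y_n,t_i\}\mid i<n\}\\
z_j,\ t_j&X&\{\{a\}\}
\end{array}\]
Interpret $q_0$ as $Y$, $q_j$ as $X\setminus\{t_j\}$, and $p$ as $\emptyset$. Each $t_i$ forces $P_{n+1}$. By downward induction, $y_j$ and $z_j$ force $P_j$. Hence $y_0$ forces $\Box q_0\land\diam P_1$ but not $\diam p$, and $A_n$ is refuted.

To prove $m$-closeness, fix a valuation and $\Sigma$. We read a sequence of types as a finite reflexive chain, and write $a$ for $T_a$. Note that $a\in R(a)$ for all $a$. If $d\in R(b)$, then the chain $b,d,\Sigma$ is a labelling, as its last point witnesses all diamonds. These chains give (a), and (c) for $\Box$.

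Suppose that $a\nVdash\diam A$. Take $b\ge a$ and $S\in\Sc(b)$ disjoint from $\|A\|$. It suffices to find a chain that is a labelling, starts with $b$, and uses only points of $S$. If $b\ne y_0$, list $S$ with $b$ first; any second point lies in $R(b)$ and witnesses its own diamonds. If $b=y_0$, choose $i<n$ such that no $\Box B\in\Sigma$ has $\|B\|=X\setminus\{t_i\}$. This is possible as $n-1>m$. Take the chain
\[y_0,\ t_1,\dots,t_n,\ y_1,\dots,y_n,\ t_i.\]
Each point $d$ sees only members of $R(d)$, except that $y_i$ sees $t_i$. But if $\Box B\in T_{y_i}$, then $\|B\|\supseteq X\setminus\{t_i\}$, so $\|B\|=X$ by the choice of $i$. Thus all boxes are respected. As to diamonds, $y_0$ sees all of $Y$, each $t_k$ sees itself, and $y_n$ sees $y_n$ and $t_i$. For $1\le j<n$, a diamond of $y_j$ is witnessed by $y_j$ or $z_{j+1}$, hence by $y_j$ or $y_{j+1}$. So the chain is a labelling.

\smallskip\noindent
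\textbf{Case $\mf{K5}\subseteq\LL\subseteq\mf{S5}$.} Let $i,j$ range over $\{1,\dots,n\}$, and $g$ over the maps from this set to itself. Define
\begin{gather*}
\textstyle P=\bigwedge_g\diam\bigvee_ip_{i,g(i)},\qquad Q=\bigwedge_g\diam\bigvee_jq_{g(j),j},\\
\textstyle B_n=\bigl(P\land\Box(s\lor Q)\land\Box\bigwedge_{i,j}(p_{ij}\imp\Box(q_{ij}\imp\Box s))\bigr)\imp\Box s.
\end{gather*}
In $\mf K$, the formula $P$ is equivalent to $\bigvee_i\bigwedge_j\diam p_{ij}$, and $Q$ to $\bigvee_j\bigwedge_i\diam q_{ij}$. Suppose that the antecedent of $B_n$ holds at $w$ in a Euclidean model, and that $s$ fails at a successor $w'$. Then $Q$ holds at $w'$. For some $i,j$, the point $w$ sees a $p_{ij}$-point $u$, and $w'$ sees a $q_{ij}$-point $u'$. By the Euclidean property, $w'$ sees $u$ and itself, so $u$ sees $u'$ and $u'$ sees $w'$. Thus $s$ holds at $w'$, a contradiction. Hence $B_n\in\mf{K5}$, and $B_n\in\ML$ by Lemma~\ref{lem:sound}(ii).

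Let $X$ have the points $x,y,u_{ij},u'_{ij}$, with the discrete order. Call $u_{ij}$ and $u'_{ij}$ \emph{opposite}. Let $R(a)$ be $X$ without the opposite of $a$, if it has one. Let $\Sc(x)$ consist of the sets $S_i=\{x,u_{i1},\dots,u_{in}\}$, let $\Sc(y)$ consist of the sets $S'_j=\{y,u'_{1j},\dots,u'_{nj}\}$, and let $\Sc(a)=\{\{a\}\}$ otherwise. Interpret $p_{ij}$ as $\{u_{ij}\}$, $q_{ij}$ as $\{u'_{ij}\}$, and $s$ as $X\setminus\{y\}$. Then $x\Vdash P$, $y\Vdash Q$, and $u_{ij}\Vdash\Box(q_{ij}\imp\Box s)$ because $u'_{ij}\notin R(u_{ij})$. Since $x\nVdash\Box s$, the formula $B_n$ is refuted.

To prove $m$-closeness, fix a valuation and $\Sigma$. Call an opposite pair \emph{hidden} if no $\Box B\in\Sigma$ has as $\|B\|$ the complement of one of its two points. Since $n^2>m$, some pair is hidden. Let $Z$ be a union of members of the families $\Sc(a)$ in which all opposite pairs are hidden. Then $Z$, with the universal relation, is a labelling. Indeed, each $a\in Z$ has a member of $\Sc(a)$ inside $Z$. Moreover, if $\Box B\in T_a$, then $B$ holds on $R(a)$, and also at the opposite of $a$ if the pair is hidden.

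The sets $Z\in\Sc(a)$ give (a), and (c) for $\diam$. For $\Box$, it suffices to put any $a$ and $b\in R(a)$ in a common $Z$. If $\{a,b\}=\{x,y\}$, take $S_i\cup S'_j$ with $u_{ij},u'_{ij}$ hidden; this is its only opposite pair. If $\{a,b\}$ contains $x$ but not $y$, take $S_i\cup\{a,b\}$, with $i$ chosen so that there is no opposite pair. This is possible as $n\ge2$. The case of $y$ without $x$ is symmetric. Otherwise take $\{a,b\}$.
\end{proof}

\subsection{Symmetric logics}

By~\cite{Dal25}, $\mf{M.K}$ is $\MPL$ with necessitation and $\Box(A\imp B)\imp(\hs A\imp\hs B)$. The logic $\mf{M.KD}$ adds $\Box A\imp\diam A$, and $\mf{M.KT}$ adds $\Box A\imp A$ and $A\imp\diam A$.

\begin{theorem}\label{th:sym}
$\mf{M.KB}$, $\mf{M.KDB}$ and $\mf{M.KTB}$ are obtained from $\mf{M.K}$, $\mf{M.KD}$ and $\mf{M.KT}$, respectively, by adding
\[\diam\Box A\imp A\qquad\text{and}\qquad\bigl(\hs(A\lor\Box D)\land(D\imp\hs A)\bigr)\imp\hs A\quad(\hs\in\{\Box,\diam\}).\]
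\end{theorem}
\begin{proof}
In $\mf K$, the formula $\hs(p\lor\Box q)$ implies $\hs p\lor\diam\Box q$. So the new axioms are theorems of $\mf{KB}$, and Lemma~\ref{lem:sound}(ii) gives soundness.

For completeness, it suffices by Lemma~\ref{lem:lab} to verify (a) and (c) for the traces on $\Sigma$ of the prime theories of the proposed system. Let $\Box^-\Phi=\{B\mid\Box B\in\Phi\}$, which is a theory. Put $\Phi R\Psi$ if $\Box^-\Phi\subseteq\Psi$ and $\Box^-\Psi\subseteq\Phi$. This relation is symmetric, and it is reflexive in the case of $\mf{KTB}$.

Let $\diam B\in\Phi$. We find $\Psi$ with $\Phi R\Psi$ and $B\in\Psi$. If $\Phi=\lan$, take $\Psi=\lan$. Otherwise $\{\Box D\mid D\notin\Phi\}$ is non-empty and directed. It is disjoint from the theory generated by $\Box^-\Phi\cup\{B\}$, since $\Box(B\imp\Box D)\in\Phi$ gives $\diam\Box D\in\Phi$ and then $D\in\Phi$. The Lindenbaum lemma supplies $\Psi$. In the case of $\mf{KDB}$, taking $B=\top$ shows that $R$ is serial. So $\Phi\mapsto\Phi\cap\Sigma$ is a labelling, which proves (a).

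For (c), extend a prime theory omitting $\hs A$ to a theory $\Phi$ maximal with this property. Then $\Phi$ is prime, and $D\imp\hs A\in\Phi$ for all $D\notin\Phi$. By the new axiom, $\hs E\notin\Phi$ for every $E$ in the directed set $\mathcal E=\{A\lor\Box D\mid D\notin\Phi\}$.

If $\hs=\Box$, separating $\Box^-\Phi$ from $\mathcal E$ gives a successor of $\Phi$ that omits $A$. If $\hs=\diam$, then for each $\diam B\in\Phi$ the theory generated by $\Box^-\Phi\cup\{B\}$ is disjoint from $\mathcal E$. This gives a successor that contains $B$ and omits $A$. Add to the frame a copy of $\Phi$, linked in both directions to the successors of $\Phi$ that omit $A$. For $\mf{KTB}$, also link the copy to itself; here $A\notin\Phi$ by $A\imp\diam A$. The result is a labelling on a frame for the logic, and the copy lies outside $\diam[A]$.
\end{proof}

\begin{corollary}
Let $\LL$ be one of the fifteen extensions of $\mf K$ by axioms among $D$, $T$, $B$, $4$, $5$. Then $\ML$ is finitely axiomatisable if and only if $\LL$ is $\mf K$, $\mf{KD}$, $\mf{KT}$, $\mf{KB}$, $\mf{KDB}$ or $\mf{KTB}$.
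\end{corollary}
\begin{proof}
These six are covered by~\cite{Dal25} and Theorem~\ref{th:sym}. The logics $\mf{K4}$, $\mf{KD4}$ and $\mf{S4}$ lie in the first interval of Theorem~\ref{th:nfa}. The logics $\mf{K5}$, $\mf{KD5}$, $\mf{K45}$, $\mf{KD45}$, $\mf{KB5}$ and $\mf{S5}$ lie in the second.
\end{proof}

\section{Discussion}\label{sec:disc}

\textbf{Why the methods agree.}
The translation inserts an interior operator before every modality. This can be discharged when a single, unnested modality stands to the right of an implication, which is the situation in a single-succedent shallow rule. The axiom $\Box p\imp\Box\Box p$ has a second modality on the right, and it is lost. Hence systems containing it, such as Constructive S4~\cite{AMPR}, are not obtained through $t$ from the fusion with their classical logic.

\textbf{Iterative logics.}
We do not claim that the methods disagree for every iterative logic and every calculus. Outside the shallow format the restriction depends on how the rules are written, and we have no classification of the calculi that restrict to $\ML$. Also, Theorem~\ref{th:nfa} concerns sound rules, and leaves open finite presentations by rules that are merely admissible.

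\textbf{Computational properties.}
Our upper bound assumes a tractable calculus. We do not know whether, for non-iterative $\LL$, membership of $\LL$ in \textsc{PSpace} already implies that of $\ML$.

\begin{thebibliography}{99}
\small
\bibitem{AMPR} N.~Alechina, M.~Mendler, V.~de Paiva and E.~Ritter. Categorical and Kripke semantics for constructive S4 modal logic. In \emph{CSL 2001}.
\bibitem{BPR} G.~Bellin, V.~de Paiva and E.~Ritter. Extended Curry--Howard correspondence for a basic constructive modal logic. In \emph{Methods for Modalities}, 2001.
\bibitem{Dal22} T.~Dalmonte. Wijesekera-style constructive modal logics. In \emph{Advances in Modal Logic} 14, 2022. arXiv:2210.09937.
\bibitem{Dal25} T.~Dalmonte. Minimal modal logics, constructive modal logics and their relations. \emph{Review of Symbolic Logic}, 2025. We refer to the version arXiv:2309.02367.
\bibitem{DG} T.~Dalmonte and J.~de Groot. Intuitionistic monotone modal logic: proof theory and semantics. In \emph{AiML 2026}. arXiv:2606.31870.
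\bibitem{FM} M.~Fairtlough and M.~Mendler. Propositional lax logic. \emph{Information and Computation} 137, 1997.
\bibitem{FS} J.~Forster and L.~Schr\"oder. Non-iterative modal logics are coalgebraic. arXiv:2006.05396, 2020.
\bibitem{Fri} H.~Friedman. Classically and intuitionistically provably recursive functions. In \emph{Higher Set Theory}, Springer, 1978.
\bibitem{KW} M.~Kracht and F.~Wolter. Properties of independently axiomatizable bimodal logics. \emph{Journal of Symbolic Logic} 56, 1991.
\bibitem{LP11} B.~Lellmann and D.~Pattinson. Cut elimination for shallow modal logics. In \emph{TABLEAUX 2011}.
\bibitem{LP13} B.~Lellmann and D.~Pattinson. Constructing cut free sequent systems with context restrictions based on classical or intuitionistic logic. In \emph{ICLA 2013}, 148--160.
\bibitem{Lewis} D.~Lewis. Intensional logics without iterative axioms. \emph{Journal of Philosophical Logic} 3, 1974.
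\bibitem{PS} D.~Pattinson and L.~Schr\"oder. Cut elimination in coalgebraic logics. \emph{Information and Computation} 208, 2010.
\bibitem{SP} L.~Schr\"oder and D.~Pattinson. Shallow models for non-iterative modal logics. arXiv:0802.0116, 2008.
\bibitem{Sch} K.~Sch\"utte. Syntactical and semantical properties of simple type theory. \emph{Journal of Symbolic Logic} 25, 1960.
\bibitem{Sta} R.~Statman. Intuitionistic propositional logic is polynomial-space complete. \emph{Theoretical Computer Science} 9, 1979.
\bibitem{TS} A.~S.~Troelstra and H.~Schwichtenberg. \emph{Basic Proof Theory}, 2nd edition. Cambridge University Press, 2000.
\bibitem{Wij} D.~Wijesekera. Constructive modal logics I. \emph{Annals of Pure and Applied Logic} 50, 1990.
\bibitem{WZ} F.~Wolter and M.~Zakharyaschev. Intuitionistic modal logics as fragments of classical bimodal logics. In \emph{Logic at Work}, 1999.
\end{thebibliography}

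\section*{Appendix: Proof of the one-step lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
It suffices to find an $\LL$-algebra $\B$, a Boolean homomorphism $h:\wp(W)\to\B$ and an ultrafilter $\uf$ such that $h(\{w\})\in\uf$, and $\hs h(X)\in\uf$ for all $(\hs,X)\in\PP$ and for no $(\hs,X)\in\QQ$. Indeed, put $N(w)=\{X\mid\Box h(X)\in\uf\}$. Then $w\in X$ iff $h(X)\in\uf$, and $w\in\hs X$ iff $\hs h(X)\in\uf$. So $N(w)$ meets the demand. Moreover, a formula of depth at most $1$ holds at $w$ under a valuation $\tau$ if and only if its value under $h\circ\tau$ lies in $\uf$. So $N(w)$ is admissible.

\smallskip\noindent
\textbf{Case 1: $\SC$ contains all correct shallow rules.}
Take distinct variables for the members of $\PP$ and of $\QQ$, and let $\tau$ send each to the corresponding set. Prefixing the corresponding modalities gives a sequent $\G_0\Seq\D_0$. Let $\J$ consist of all sequents of these variables that hold throughout $W$ under $\tau$, and $\K$ of those that hold at $w$. This rule blocks the demand, so it is not correct. Hence there are a valuation $v$ in an $\LL$-algebra giving value $1$ to $\iota\J$, and an ultrafilter $\uf$ containing the values of $\iota\K$ and $\G_0$ but of no member of $\D_0$.

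For a set $s$ of these variables with complement $\bar s$, put $c_s=\neg v(\iota(s\Seq\bar s))$. The elements $c_s$ are pairwise disjoint and have join $1$. For $u\in W$, let $s(u)=\{p\mid u\in\tau p\}$. If $s$ is not of the form $s(u)$, then $(s\Seq\bar s)\in\J$, so $c_s=0$. If $s\ne s(w)$, then $(s\Seq\bar s)\in\K$, so $c_s\notin\uf$. Hence $c_{s(w)}\in\uf$. Choose $W'\subseteq W$ containing $w$ and exactly one point for each value of $s(\cdot)$, and put
\[\textstyle h(X)=\bigvee_{u\in X\cap W'}c_{s(u)}.\]
This is a Boolean homomorphism with $h(\{w\})\in\uf$ and $h(\tau p)=v(p)$, as required.

\smallskip\noindent
\textbf{Case 2: $\SC$ is a shallow calculus for $\LL$.}
Take finitely many variables and a surjection $\pi$ from their truth assignments onto $W$. Fix an assignment $s$ with $\pi(s)=w$. Call a formula \emph{plain} if it has no modalities and only these variables. For $X\subseteq W$, choose plain formulas $D_X,D'_X$ that are true exactly on $\pi^{-1}(X)$, with each $D'_Y$ syntactically different from each $D_X$. We claim that
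\[D_{\{w\}},\ \{\hs D_X\mid(\hs,X)\in\PP\}\ \Seq\ \{\hs D'_X\mid(\hs,X)\in\QQ\}\tag{$*$}\]
is underivable. Call a sequent \emph{bad} if each formula on its left is a modal formula on the left of ($*$) or a plain formula true under $s$, and each formula on its right is a modal formula on the right of ($*$) or a plain formula false under $s$. Thus ($*$) is bad.

Consider a derivation of least height of a bad sequent. No initial sequent is bad, and an inference of $\Gone{CPL}$ with a bad conclusion has a bad premiss. So the last step is an instance of a shallow rule. Its substitution sends each variable $p$ of the rule to some $D_X$ or $D'_X$; put $\tau p=X$. The jumps are derivable and plain, so they are tautologies, as $\LL$ is consistent. Since $\pi$ is surjective, the sequents in $\J$ hold throughout $W$ under $\tau$. The rule does not block the demand, so some sequent in $\K$ fails at $w$. The corresponding local premiss is bad, contradicting minimality.

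By completeness of $\SC$, the interpretation of ($*$) is not in $\LL$. So the Lindenbaum--Tarski algebra of $\LL$ has an ultrafilter $\uf$ containing all formulas on the left of ($*$) and none on the right. Let $h(X)$ be the class of $D_X$. Then $h$ and $\uf$ are as required.
\end{proof}

\end{document}
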